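\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}

\title{\large\bf ON THE SMALLEST LOCAL MAXIMUM OF THE C$\beta$E CHARACTERISTIC POLYNOMIAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit law of the smallest local maximum of the modulus of the $C\beta E_N$ characteristic polynomial, the random matrix form of Lehmer's phenomenon. For Haar unitary matrices it has order $N^{-25/24}$, and its logarithm fluctuates like an explicit combination of two independent Gumbel variables. A law of this kind holds for $3-2\sqrt2<\beta<3+2\sqrt2$. For all other $\beta$ the exponent freezes at $\sqrt{2/\beta}$. We also obtain the moments of the partition function of these maxima at large negative exponents. The main step is the convergence of a marked process of gaps to a Poisson process whose intensity is a Gaussian multiplicative chaos.
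\end{abstract}

\section{Introduction}
\subsection{The main result}

Write $\sigma$ for the uniform probability measure on the unit circle $\T$, and also for its products. For $\beta>0$, the $C\beta E_N$ ensemble is the law
\begin{align}\label{ensemble}
\frac1{Z_N}\prod_{j<l}|z_j-z_l|^\beta\,\sigma(dz),\qquad Z_N=\frac{\Gamma(1+\beta N/2)}{\Gamma(1+\beta/2)^N},
\end{align}
on $\T^N$. Its expectation is denoted by $\E_N$. When $\beta=2$ it describes the eigenvalues of a Haar unitary matrix (the CUE). The characteristic polynomial and the power sums are
\[
\Psi_N(w)=\prod_{j=1}^N(1-w\bar z_j),\qquad p_n=\sum_{j=1}^Nz_j^n .
\]
Label the eigenvalues counterclockwise, with indices modulo $N$. The $j$-th \emph{gap} is the arc from $z_j$ to $z_{j+1}$, and $g_j$ is its length. On each gap $\log|\Psi_N|$ is a strictly concave function of the angle. So $|\Psi_N|$ has exactly one local maximum there, whose value $m_j$ we call the $j$-th \emph{crest}.

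The largest crest is the subject of the Fyodorov--Hiary--Keating conjecture. It motivates the study of the partition function $\int|\Psi_N|^{2q}d\sigma$ and of its moments in \cite{FK,BK,A}. This paper concerns the opposite extreme. After multiplication by a unimodular factor, $\Psi_N$ is a real function of the angle which changes sign at each eigenvalue. The number $\min_jm_j$ is the size of the smallest uniform perturbation that can destroy two of these sign changes.

We need some constants. For $t>-1$ let
\[
C_\beta(t)=\lim_{N\to\infty}N^{-\frac{t^2}{2\beta}}\E_N|\Psi_N(1)|^t=\lim_{N\to\infty}N^{-\frac{t^2}{2\beta}}\prod_{j=0}^{N-1}\frac{\Gamma(1+\frac{\beta j}2)\Gamma(1+\frac{\beta j}2+t)}{\Gamma(1+\frac{\beta j}2+\frac t2)^2}.
\]
In particular $C_2(t)=G(1+t/2)^2/G(1+t)$, with $G$ the Barnes function. To a parameter $0\le\gamma<\sqrt{2\beta}$ we attach
\begin{align}\label{constants}
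\begin{gathered}
\tau=\frac{\gamma^2}{2\beta},\qquad s=2\beta-\gamma,\qquad b=\frac{1-\tau}{\beta+1},\\
\chi=2-\beta+\frac{s^2}{2\beta}=2+\beta-2\gamma+\tau,\qquad
A=\Big(\frac2\beta\Big)^{\beta}\frac{\Gamma(1+\beta/2)^2\,C_\beta(s)}{2\pi(\beta+1)} .
\end{gathered}
\end{align}
Note that $\tau<1$ and $s>-1/4$, and that $s>0$ if $\beta>2$. The value $\gamma=(\beta+1)/2$ is allowed exactly when $3-2\sqrt2<\beta<3+2\sqrt2$. Throughout, $\mathsf e_1,\mathsf e_2$ are independent standard exponential variables.

\begin{thm}\label{main}
\textup{(i)} Let $3-2\sqrt2<\beta<3+2\sqrt2$. Take $\gamma=(\beta+1)/2$ in \eqref{constants} and set
\[
\delta_N=\tfrac14A^{-1/\gamma}N^{-\kappa},\qquad \kappa=\frac{\chi}{\gamma}=\frac2{\beta+1}+\frac{\beta+1}{4\beta}.
\]
Then, as $N\to\infty$,
\[
\delta_N^{-1}\min_jm_j\overset{\mathrm d}{\longrightarrow}\big(\Gamma(1-\tau)\,\mathsf e_1\mathsf e_2^{\tau}\big)^{1/\gamma}.
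\]
\textup{(ii)} For every other $\beta>0$, $\ \log(\min_jm_j)/\log N\to-\sqrt{2/\beta}$ in probability.
\end{thm}

Part (i) covers the classical ensembles $\beta=1,2,4$. For the CUE it reads
\[
N^{25/24}\min_jm_j\overset{\mathrm d}{\longrightarrow}\frac14\left(\frac{6\pi\,\Gamma(7/16)\,G(7/2)}{G(9/4)^2}\right)^{2/3}\mathsf e_1^{2/3}\,\mathsf e_2^{3/8}.
\]
As far as we know, even the exponent is new, for every $\beta$. The two exponents in the theorem agree at $\beta=3\pm2\sqrt2$. In case (ii) we obtain only the exponent, and no limit law.

The usual partition function is infinite for $q\le-1/2$. Summing over the crests gives a version that makes sense for every negative exponent:
\[
\mathcal Z_N(a)=\sum_{j=1}^Nm_j^{-a},\qquad a>0 .
\]

\begin{thm}\label{moments}
In the setting of Theorem \ref{main}\textup{(i)}, let $a>\gamma$ and $\nu=\gamma/a$. Let $\mathsf S_\nu$ be independent of $\mathsf e_2$, with $\E e^{-t\mathsf S_\nu}=e^{-t^\nu}$ for $t\ge0$. Then
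\[
\delta_N^a\,\mathcal Z_N(a)\overset{\mathrm d}{\longrightarrow}\left(\frac{\Gamma(1-\nu)}{\Gamma(1-\tau)}\,\mathsf e_2^{-\tau}\right)^{1/\nu}\mathsf S_\nu .
\]
For real $0<k<\nu$,
\[
\lim_{N\to\infty}\delta_N^{ak}\,\E_N\big[\mathcal Z_N(a)^k\big]=\left(\frac{\Gamma(1-\nu)}{\Gamma(1-\tau)}\right)^{k/\nu}\frac{\Gamma(1-\tau k/\nu)\,\Gamma(1-k/\nu)}{\Gamma(1-k)},
\]
while for $k\ge\nu$ the moment is infinite for all $N\ge2$.
\end{thm}

Both theorems follow from two propositions, valid for all $\beta>0$ and $0\le\gamma<\sqrt{2\beta}$. Give the $j$-th gap the \emph{mark}
\begin{align}\label{mark}
y_j=AN^\chi\,g_j^{\beta+1}\left(\frac{4m_j}{g_j^2}\right)^{\gamma}.
\end{align}
For $\gamma=(\beta+1)/2$ this is $(m_j/\delta_N)^\gamma$. For $\gamma=0$ it depends only on the length of the gap. The limiting sequence $\mathbf p$ and the chaos $\mu_\gamma$ in the second proposition are defined in Section \ref{heuristics}.

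\begin{prop}\label{first}
\textup{(a)} For every $\eta>0$ there are $C,N_0$ such that $\E_N\#\{j:y_j\le Y\}\le C(Y^{1-\eta}+Y^{1+\eta})$ for all $Y>0$ and $N\ge N_0$.

\textup{(b)} Fix $\eta,Y>0$. With probability tending to one, every gap with $y_j\le Y$ satisfies $N^{-1-b-\eta}\le g_j\le N^{-1-b+\eta}$.
\end{prop}

\begin{prop}\label{cox}
The point process $\sum_j\delta_{(z_j,y_j)}$ on $\T\times[0,\infty)$, with the vague topology, and the sequence $(p_n)_{n\ge1}$ converge jointly in law to $(\Xi,\mathbf p)$. Conditionally on $\mathbf p$, the process $\Xi$ is Poisson with intensity $\mu_\gamma(dx)\,dy$.
\end{prop}

\subsection{Heuristics from the log-correlated picture}\label{heuristics}

The power sums converge in law to independent, centred, rotation invariant complex Gaussians $\mathbf p_n$ with $\E|\mathbf p_n|^2=2n/\beta$ \cite{Joh,JM}. The limit of $\log|\Psi_N(w)|$ for $|w|<1$ is therefore
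\[
X(w)=-\Re\sum_{n\ge1}\frac{\mathbf p_n\bar w^n}{n},\qquad \E X(w)X(w')=-\frac1\beta\log|1-\bar ww'| .
\]
For $0\le\gamma<\sqrt{2\beta}$ the Gaussian multiplicative chaos
\[
\mu_\gamma(dx)=\lim_{r\to1}(1-r^2)^\tau e^{-\gamma X(rx)}\sigma(dx)
\]
exists in probability, is a function of $\mathbf p$, and has no atoms \cite{Ber}. It is carried by the valleys of $X$.

We use two further facts about it. The first is the Fyodorov--Bouchaud formula \cite{FB}, proven in \cite{Remy,CN}:
\begin{align}\label{FB}
\mu_\gamma(\T)\overset{\mathrm d}{=}\mathsf e_2^{-\tau}/\Gamma(1-\tau).
\end{align}
The second comes from applying the Cameron--Martin formula $\ell$ times. For $x\in\T^\ell$ put $\pi_n(x)=\sum_ix_i^n$. If $F\ge0$, and $\varphi_1,\dots,\varphi_\ell\ge0$ are continuous with disjoint supports, then
\begin{align}\label{CM}
\E\Big[F(\mathbf p)\prod_i\mu_\gamma(\varphi_i)\Big]=\int\prod_i\varphi_i(x_i)\prod_{i<i'}|x_i-x_{i'}|^{-\frac{\gamma^2}\beta}\,\E F\Big(\mathbf p+\frac\gamma\beta\pi(x)\Big)\sigma(dx).
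\end{align}

A crest can be small because its gap is short, or because it lies in a valley of the field. A gap of length $N^{-1-v}$, at a place where the polynomial has local size $N^{-u}$, has a crest of size $N^{-u-2v}$. One expects about $N^{1-(\beta+1)v-\beta u^2/2}$ such gaps. We should therefore maximise $u+2v$ subject to
\[
(\beta+1)v+\beta u^2/2\le1,\qquad v\ge0 .
\]
The maximiser has $u=(\beta+1)/(2\beta)$ and $v>0$ if $(\beta+1)^2<8\beta$. Otherwise it has $u=\sqrt{2/\beta}$ and $v=0$. For the CUE, the shortest gap alone suggests $N^{-2/3}$, and the deepest valley alone suggests $N^{-1}$. The optimum, a gap of length $N^{-55/48}$ in a valley of depth $N^{-3/4}$, beats both.

Two features of the value $\gamma=(\beta+1)/2$ shape the proof. First, $\gamma\ge1$ for $\beta\ge1$. In that case $|\Psi_N|^{-\gamma}$ is not integrable, and the convergence to chaos proven in \cite{LN} does not apply. Second, $\tau\ge1/2$ for every $\beta$. The number of small crests then has an infinite second moment in the limit, and the usual method of factorial moments fails.

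\subsection{History and motivation}\label{history}

The moments of the partition function were introduced by Fyodorov, Hiary and Keating \cite{FHK,FK}. Their asymptotics for integer parameters were found in \cite{BK} for the CUE, and in \cite{A} for a range of other $\beta$. Real positive parameters have since been treated by Assiotis and Najnudel \cite{AN} in the moment-supercritical regime, and by Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN} at criticality. For the largest crest, tightness is due to \cite{CMN} and convergence in law to \cite{PZ}; see also \cite{LNPZ}. These works concern large values of $|\Psi_N|$.

The smallest gaps were shown to be Poissonian for the CUE in \cite{Vin,BB}, for integer $\beta$ in \cite{FW}, and for all $\beta$ in \cite{Gaps}. This is the case $\gamma=0$ of Proposition \ref{cox}, in which the intensity is deterministic. For $\beta=2$ and $\gamma=0$ our constant is $A=1/(72\pi)$, in agreement with \cite{BB}. The effect of close eigenvalues on negative moments at a fixed point was studied by Berry and Keating \cite{BerryK}.

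The question comes from number theory. Under the Riemann hypothesis, Hardy's function $Z(t)$ changes sign between any two consecutive local extrema, once $t$ is large. Lehmer \cite{Leh} found extrema at which it barely manages to do so; see also \cite{CSV}. Positive moments of the extrema have been studied since the work of Conrey and Ghosh \cite{CG}, recently in \cite{HLP}. With the usual identification $N\approx\log T$, Theorem \ref{main} predicts that the smallest local maximum of $|Z|$ in a typical unit interval at height $T$ has order $(\log T)^{-25/24}$. We prove nothing about the zeta function here.

Several ingredients of the proof are borrowed.
\begin{itemize}
\item Close pairs are counted through moments of the characteristic polynomial of the remaining eigenvalues, as in \cite{FW,Gaps}.
\item The exact constants come from the Fisher--Hartwig theorem of \cite{CMNN}, due to Widom \cite{Wid} for $\beta=2$.
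\item Clusters are excluded by a barrier of the kind used to construct the chaos in \cite{Ber}.
\item The Gaussian bounds use Jack polynomials as in \cite{JM,Gor}, and the martingale of \cite{CN}.
\end{itemize}

It would be interesting to find the limit law in Theorem \ref{main}(ii). There we expect a $\log\log N$ correction and the critical chaos to appear.

\section{Joint moments of the characteristic polynomial}\label{joint}

Constants $C$ may change from line to line and never depend on $N$. We write $t_-=\max(-t,0)$. The following identity, which removes $n$ eigenvalues, is immediate from \eqref{ensemble}. Let $H(u;z)\ge0$ be a function of $n$ points $u$ and of the unordered set $z$ of the other points. Summing over ordered $n$-tuples $u$ of distinct eigenvalues,
\begin{align}\label{remove}
\E_N\sum_uH(u;z)=\frac{N!}{(N-n)!}\frac{Z_{N-n}}{Z_N}\int\prod_{a<a'}|u_a-u_{a'}|^\beta\,\E_{N-n}\Big[H(u;z)\prod_a|\Psi_{N-n}(u_a)|^\beta\Big]\sigma(du).
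\end{align}
The function $x\mapsto\log\Gamma(1+\beta x/2)$ is convex and vanishes at $0$. With Stirling's formula this gives
\begin{align}\label{Zratio}
\frac{Z_{N-n}}{Z_N}\le(CN^{-\beta/2})^n\quad(n\le N),\qquad \frac{Z_{N-2}}{Z_N}\sim\Gamma(1+\beta/2)^2\Big(\frac2{\beta N}\Big)^{\beta}.
\end{align}

By \emph{charges} we mean finitely many pairs $(w_i,t_i)$, with $|w_i|\le1$ and $t_i$ real. We set
\[
W=\prod_i|\Psi_N(w_i)|^{t_i},\qquad K_N=\prod_{i,i'}\Big(|1-w_i\bar w_{i'}|+\frac1N\Big)^{-\frac{t_it_{i'}}{2\beta}},
\]
where the second product includes $i=i'$. We first compare $\E_NW$ with its Gaussian counterpart when all charges are inside the disc.

\begin{lem}\label{gauss}
Suppose $|w_i|<1$ for all $i$, and let $K=\prod_{i,i'}|1-w_i\bar w_{i'}|^{-t_it_{i'}/(2\beta)}$.

\textup{(a)} If $\beta\le2$ then $\E_NW\le K$.

\textup{(b)} If $\beta>0$ and $\sum_i(t_i)_-\le1/2$, then $\E_NW\le C\,2^{\sum|t_i|}K$.
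\end{lem}

\begin{proof}
(a) We have $W=|H|^2$, where $H=\exp\sum_nc_np_n/n$ and $c_n=-\frac12\sum_it_i\bar w_i^n$. Put $\alpha=2/\beta$. Expand $H=\sum_\lambda h_\lambda P_\lambda$ in the Jack symmetric functions with parameter $\alpha$. These are orthogonal for the scalar product $\langle\cdot,\cdot\rangle_\alpha$ of \cite[VI.10]{Mac}, and
\[
\sum_\lambda|h_\lambda|^2\langle P_\lambda,P_\lambda\rangle_\alpha=\exp\Big(\alpha\sum_n\frac{|c_n|^2}n\Big)=K .
\]
In $N$ variables, $P_\lambda$ vanishes if $\lambda$ has more than $N$ parts. The others are orthogonal under $\E_N$, with \cite[VI.10]{Mac}
\[
\E_N|P_\lambda|^2=\langle P_\lambda,P_\lambda\rangle_\alpha\prod_{(i,j)\in\lambda}\frac{N-i+1+\alpha(j-1)}{N-i+\alpha j}.
\]
Every factor in the product is at most $1$ when $\alpha\ge1$.

(b) We use the coupling of \cite{KN,CN}, as presented in \cite[Section 1]{LN}. In it,
\[
\Psi_N=\Phi^*_{N-1}\cdot(1-e^{\ii\vartheta}B_{N-1}).
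\]
Here $\Phi^*_{N-1}$ and $B_{N-1}$ are measurable with respect to a $\sigma$-algebra $\mathcal F_{N-1}$, $|B_{N-1}|\le1$ in the disc, and $\vartheta$ is uniform and independent of $\mathcal F_{N-1}$. Moreover $\log|\Phi^*_{N-1}(w)|=\E[X(w)\mid\mathcal F_{N-1}]$ for $|w|<1$.

By H\"older's inequality, the average over $\vartheta$ of $\prod_i|1-e^{\ii\vartheta}B_{N-1}(w_i)|^{t_i}$ is at most $C2^{\sum|t_i|}$. By the conditional Jensen inequality,
\[
\E\prod_i|\Phi^*_{N-1}(w_i)|^{t_i}\le\E\exp\sum_it_iX(w_i)=K. \qedhere
\]
\end{proof}

Next we allow charges on the circle. Fix $\delta>0$. Call the charges \emph{admissible} if each $w_i$ has $|w_i|=1$ or $|w_i|\le1-1/N$, and the following holds:
\begin{itemize}
\item if $\beta>2$, then $t_i\ge0$ whenever $|w_i|=1$, and $\sum_i(t_i)_-\le1/2$;
\item if $\beta\le2$, then the sum of $(t_i)_-$ over the $w_i$ lying on any arc of $\T$ of length $\delta$ is at most $3/4$.
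\end{itemize}
For non-negative charges on the circle, the next bound is \cite[Proposition 3.5]{AN}.

\begin{prop}\label{bound}
For admissible charges and $N\ge2$ we have $\E_NW\le CK_N$. The constant depends only on $\beta$, $\delta$, the number of charges and a bound for the $|t_i|$.
\end{prop}

\begin{proof}
Let $\rho=1-1/N$. For $u\in\T$,
\begin{align}\label{radial}
|1-\rho u|^2=\rho|1-u|^2+N^{-2}.
\end{align}
Hence $|\Psi_n(x)|\le2|\Psi_n(\rho x)|$ for $x\in\T$ and $n\le N$.

Put $\tilde w_i=\rho w_i$ if $|w_i|=1$, and $\tilde w_i=w_i$ otherwise. Let $\tilde W$ and $\tilde K$ be the quantities $W$ and $K$ for the charges $(\tilde w_i,t_i)$. Since $|1-\tilde w_i\bar{\tilde w}_{i'}|$ is comparable to $|1-w_i\bar w_{i'}|+1/N$, we have $\tilde K\le CK_N$. If $\beta>2$ then $W\le C\tilde W$, and Lemma \ref{gauss}(b) finishes the proof.

Let $\beta\le2$. By \eqref{radial},
\[
W\le C\tilde W\prod_j(1+f(z_j)),\qquad 1+f(u)=\prod_{i:|w_i|=1}\big(1+N^{-2}|u-w_i|^{-2}\big)^{(t_i)_-/2}.
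\]
Let $d(u)$ be the distance from $u$ to the nearest charge on the circle. Admissibility gives $1+f\le(1+CN^{-2})(1+(Nd)^{-2})^{3/8}$, so $\int f\,d\sigma\le C/N$.

Expand $\prod_j(1+f(z_j))$ and apply \eqref{remove} to the terms of degree $n$. They contribute
\[
\binom Nn\frac{Z_{N-n}}{Z_N}\int\prod_af(u_a)\prod_{a<a'}|u_a-u_{a'}|^\beta\prod_{a,i}|1-\tilde w_i\bar u_a|^{t_i}\;\E_{N-n}\Big[\tilde W\prod_a|\Psi_{N-n}(u_a)|^\beta\Big]\sigma(du).
\]
Move the $u_a$ to $\rho u_a$ and apply Lemma \ref{gauss}(a). The expectation is at most
\[
2^{\beta n}\,\tilde K\,N^{\beta n/2}\prod_{a<a'}|1-\rho^2u_a\bar u_{a'}|^{-\beta}\prod_{a,i}|1-\rho\tilde w_i\bar u_a|^{-t_i}.
\]
Each ratio $|1-\tilde w_i\bar u_a|/|1-\rho\tilde w_i\bar u_a|$ lies in $[1/2,2]$. Also $|1-\rho^2u_a\bar u_{a'}|\ge\rho|u_a-u_{a'}|$, and $\rho^{-\beta n^2/2}\le2^{\beta n}$ because $n\le N$. By \eqref{Zratio}, the contribution is therefore at most $\tilde K(CN\int f\,d\sigma)^n/n!$. Summing over $n$ completes the proof.
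\end{proof}

The next lemma shows that, under the weight $W$, the eigenvalues rarely crowd around a given point. For $x\in\T$ let $D(x)=\sum_j|x-z_j|^{-1}$.

\begin{lem}\label{isolation}
Consider admissible charges, all on $\T$, such that the sum of $(t_i)_-$ over any arc of length $\delta$ is at most $1/3$. Fix $0<c<1$. Then, uniformly in $x\in\T$,
\[
\E_N\big[W\,\mathbf 1\{D(x)>N^{1+c}/2\}\big]\le CN^{-c/2}K_N .
\]
\end{lem}

\begin{proof}
The indicator is at most $\sum_j\psi(z_j)$, where $\psi(u)=\min(1,2N^{-1-c}/|x-u|)$. Apply \eqref{remove} with $n=1$, then \eqref{Zratio}, and then Proposition \ref{bound} with the extra charge $(u,\beta)$. The left hand side is at most
\[
CK_N\,N\int\psi(u)\prod_i\left(\frac{|u-w_i|}{|u-w_i|+1/N}\right)^{t_i}\sigma(du).
\]
With $d(u)$ as above, the product is at most $C(1+f_1(u))$, where $f_1=(Nd)^{-1/3}\mathbf 1\{Nd\le1\}$. We have
\[
N\int\psi\,d\sigma\le CN^{-c}\log N,\qquad N\int\psi^2d\sigma\le CN^{-c},\qquad N\int f_1^2\,d\sigma\le C.
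\]
The Cauchy--Schwarz inequality gives the claim.
\end{proof}

Finally we need exact asymptotics. Let $\Omega_\ell\subset\T^\ell$ be the set of tuples of distinct points. We quote a case of \cite[Theorem A]{CMNN}: for all $\beta>0$ and $s>-1$, uniformly on compact subsets of $\Omega_\ell$,
\begin{align}\label{FH}
N^{-\frac{\ell s^2}{2\beta}}\,\E_N\prod_{i=1}^\ell|\Psi_N(x_i)|^s\longrightarrow C_\beta(s)^\ell\prod_{i<i'}|x_i-x_{i'}|^{-\frac{s^2}\beta}.
\end{align}
We need a version that keeps track of the power sums. Analytic backgrounds are also treated in \cite{CMNN}. We give a short derivation of the averaged form that we use, by the change of variables of \cite{Joh}.

\begin{prop}\label{background}
Let $s$ be as in \eqref{constants} and write $p=(p_1,\dots,p_M)$. Let $F(x,p)$ be bounded and continuous, and vanish for $x$ outside a compact subset of $\Omega_\ell$. Then
\begin{multline*}
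N^{-\frac{\ell s^2}{2\beta}}\int\E_N\Big[F(x,p)\prod_i|\Psi_N(x_i)|^s\Big]\sigma(dx)\\
\longrightarrow C_\beta(s)^\ell\int\prod_{i<i'}|x_i-x_{i'}|^{-\frac{s^2}\beta}\,\E F\Big(x,\mathbf p-\frac s\beta\pi(x)\Big)\sigma(dx).
\end{multline*}
\end{prop}

\begin{proof}
Write the left hand side as $R_N(F)$, for a measure $R_N$. Apply Proposition \ref{bound} with an extra charge $(w,\pm1/2)$, where $|w|=1/2$. This bounds the second moment of $\log|\Psi_N(w)|$ under $R_N$, for $x$ restricted to a compact subset of $\Omega_\ell$. Since
\[
p_n=-n2^{n+1}\int u^n\log|\Psi_N(u/2)|\,\sigma(du),
\]
the second moment of each $p_n$ is bounded as well. So $R_N$ has subsequential limits $R$, and their $x$-marginal is given by \eqref{FH}.

Let $F$ be smooth and compactly supported. In the integral $R_N(F)$, change variables by $\theta\mapsto\theta+tv(\theta)$ in all $N+\ell$ angles, where $v$ is a real trigonometric polynomial. Each mutual distance is multiplied by a smooth positive factor, so we may differentiate at $t=0$. The resulting identity is linear in $v$, so we may take $v=e^{\ii n\theta}$ with $1\le n\le M$.

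The derivative of $\log|z-z'|$ is then
\[
\frac{\ii}2\Big(z^n+z'^n+2\sum_{a=1}^{n-1}z^az'^{\,n-a}\Big).
\]
The derivative of $p_m$ is $\ii mp_{m+n}$, where $p_0=N$ and $p_{-m}=\bar p_m$. The terms of the identity which carry a factor $N$ add up to
\[
\frac{\ii N}2\big(\beta p_n+s\pi_n(x)\big)F-\ii nN\frac{\partial F}{\partial\bar p_n}.
\]
All other terms are bounded by $C(1+\sum_{m\le2M}|p_m|^2)$, and vanish for $x$ outside a compact set. Dividing by $N$ and passing to the limit,
\[
R\Big[\Big(p_n+\frac s\beta\pi_n(x)\Big)F\Big]=\frac{2n}\beta\,R\Big[\frac{\partial F}{\partial\bar p_n}\Big].
\]
This identity and its conjugate say that the distribution
\[
\exp\Big(\sum_{n\le M}\frac\beta{2n}\Big|p_n+\frac s\beta\pi_n(x)\Big|^2\Big)R
\]
does not depend on $p$. Hence, given $x$, the vector $p$ has the stated Gaussian law.
\end{proof}

\section{The large $N$ limit}

Fix $\beta>0$ and $0\le\gamma<\sqrt{2\beta}$, and put $c=b/10$. Call the $j$-th gap \emph{isolated} if
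\[
g_j\le N^{-1-2c}\qquad\text{and}\qquad D_j:=\sum_{l\ne j,j+1}|z_j-z_l|^{-1}\le N^{1+c}.
\]
All other eigenvalues are then at distance at least $N^{-1-c}$ from $z_j$. In particular, for large $N$, two isolated gaps never share an endpoint.

\subsection{Proof of Proposition \ref{first}}

We begin with a rough bound which applies to all gaps.

\begin{lem}\label{rough}
For fixed $q$ sufficiently close to $1$, all $Y>0$ and all intervals $J\subset(0,2\pi)$,
\[
\E_N\#\{j:y_j\le Y,\ g_j\in J\}\le CY^qN^{(1-q)^2\tau}\int_J\big(N^{1+b}\varepsilon\big)^{(1-q)(\beta+1)}\frac{d\varepsilon}\varepsilon .
\]
If we count only gaps with $D_j>N^{1+c}$, the bound gains a factor $N^{-c/2}$.
\end{lem}

\begin{proof}
Consider a gap with endpoints $x$ and $x'=xe^{\ii\varepsilon}$. Let $\Psi$ be the characteristic polynomial of the other $N-2$ eigenvalues. The function $\log|\Psi|$ is concave on the gap. Evaluating $\Psi_N$ at the midpoint gives
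\[
m_j\ge\big(2\sin(\varepsilon/4)\big)^2|\Psi(x)\Psi(x')|^{1/2}\ge\pi^{-2}\varepsilon^2|\Psi(x)\Psi(x')|^{1/2}.
\]
Therefore
\[
\mathbf 1\{y_j\le Y\}\le CY^qN^{-q\chi}\varepsilon^{-q(\beta+1)}|\Psi(x)\Psi(x')|^{-q\gamma/2}.
\]
Insert this in \eqref{remove} with $n=2$. We are left with a charge $\beta-q\gamma/2$ at each of $x$ and $x'$. For $q$ close to $1$ their sum is at least $-1/3$, and it is positive if $\beta>2$. By Proposition \ref{bound} and \eqref{Zratio}, the expectation in the statement is at most
\[
CY^qN^{2-\beta-q\chi+(2\beta-q\gamma)^2/(2\beta)}\int_J\varepsilon^{(1-q)(\beta+1)}\frac{d\varepsilon}\varepsilon .
\]
The exponent of $N$ equals $(1-q)(2+\beta-q\tau)$. Since $(1+b)(\beta+1)=2+\beta-\tau$, this is the first claim. For the second, use Lemma \ref{isolation} in place of Proposition \ref{bound}.
\end{proof}

Let $\lambda>0$ be small, with $\lambda\le c/8$. Apply the lemma with $q=1+\lambda$ to gaps longer than $N^{-1-2c}$. Apply it with $q=1-\lambda$ to the shorter gaps with $D_j>N^{1+c}$. The powers of $N$ that result are at most $\lambda^2-8c\lambda$ and $\lambda^2+\lambda-c/2$, and both are negative. Thus
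\begin{align}\label{nonisolated}
\E_N\#\{j:y_j\le Y,\ \text{the $j$-th gap is not isolated}\}\le o(1)\,(Y^{1-\lambda}+Y^{1+\lambda}),
\end{align}
where $o(1)$ does not depend on $Y$.

For isolated gaps we can integrate out the length exactly. Given $\mathbf Y=(Y_1,\dots,Y_\ell)$, let $\mathcal T_\ell(\mathbf Y)$ be the set of ordered $\ell$-tuples of distinct isolated gaps in which the $i$-th gap has mark at most $Y_i$. For such a tuple, $x=(x_1,\dots,x_\ell)$ denotes the initial endpoints of the gaps, and $z$ the remaining $N-2\ell$ eigenvalues. For $H(x,z)\ge0$ define
\[
Q_\ell(H)=\Big(C_\beta(s)N^{\frac{s^2}{2\beta}}\Big)^{-\ell}\int\prod_{i<i'}|x_i-x_{i'}|^{4\beta-4\gamma}\,\E_{N-2\ell}\Big[H(x,z)\prod_i|\Psi_{N-2\ell}(x_i)|^s\Big]\sigma(dx).
\]

\begin{lem}\label{palm}
\textup{(a)} With $o(1)$ independent of $\mathbf Y$ and $H$,
\[
\E_N\sum_{\mathcal T_\ell(\mathbf Y)}H\le(1+o(1))\,Y_1\cdots Y_\ell\,Q_\ell(H).
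\]
\textup{(b)} Let $\mathbf Y$ be fixed. Suppose that $H$ is bounded uniformly in $N$, and vanishes for $x$ outside a fixed compact subset of $\Omega_\ell$. Then
\[
\E_N\sum_{\mathcal T_\ell(\mathbf Y)}H=Y_1\cdots Y_\ell\,Q_\ell(H)+o(1).
\]
\end{lem}

\begin{proof}
Apply \eqref{remove} to the $2\ell$ endpoints $x_i$ and $x_ie^{\ii\varepsilon_i}$, and write $\Psi=\Psi_{N-2\ell}$. As a point moves across an isolated gap, the product of its distances to any set of the other eigenvalues changes by a factor $1+O(N^{-c})$. So, when all $\ell$ gaps are isolated, the weight in \eqref{remove} is
\[
(1+O(N^{-c}))\prod_i\varepsilon_i^\beta|\Psi(x_i)|^{2\beta}\prod_{i<i'}|x_i-x_{i'}|^{4\beta}.
\]
For the same reason, the mark of the $i$-th gap is $(1+O(N^{-c}))\hat y_i$, where
\[
\hat y_i=AN^\chi\varepsilon_i^{\beta+1}h_i^\gamma,\qquad h_i=|\Psi(x_i)|\prod_{i'\ne i}|x_i-x_{i'}|^2 .
\]
Now
\begin{align}\label{epsint}
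\int_0^\infty\mathbf 1\{\hat y_i\le Y\}\,\varepsilon_i^\beta\,\frac{d\varepsilon_i}{2\pi}=\frac{Yh_i^{-\gamma}}{2\pi(\beta+1)AN^\chi}.
\end{align}
Drop the requirement that the arcs be isolated gaps, and use \eqref{epsint}, \eqref{Zratio} and the definitions of $A$ and $\chi$. This gives (a).

For (b) we need the matching lower bound. On the compact set, $Q_\ell(1)$ is bounded by Proposition \ref{bound}. Choose $\eta>0$ with $\gamma\eta<(\beta+1)(b-2c)$. Let $\mathcal E$ be the event that, for every $i$,
\[
\sum_j|x_i-z_j|^{-1}\le N^{1+c}/2\qquad\text{and}\qquad|\Psi(x_i)|\ge N^{s/\beta-\eta}.
\]
By Lemma \ref{isolation}, the first condition fails on a set of $Q_\ell$-measure $O(N^{-c/2})$. For the second, use Markov's inequality and Proposition \ref{bound}, with the charge at $x_i$ lowered by a small $\lambda>0$. It fails on a set of $Q_\ell$-measure $O(N^{-\lambda\eta+\lambda^2/(2\beta)})=o(1)$.

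We have $\chi+\gamma s/\beta=(1+b)(\beta+1)$. So on $\mathcal E$ the inequality $\hat y_i\le Y_i$ forces $\varepsilon_i\le N^{-1-2c}$ for large $N$. Consequently, on $\mathcal E$, the conditions $\hat y_i\le(1-CN^{-c})Y_i$ for all $i$ imply that the arcs form a tuple in $\mathcal T_\ell(\mathbf Y)$. By \eqref{epsint}, the left hand side in (b) is at least $(1-o(1))Y_1\cdots Y_\ell\,Q_\ell(H\mathbf 1_{\mathcal E})$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{first}]
By Lemma \ref{palm}(a) with $\ell=1$, the expected number of isolated gaps with mark at most $Y$ is at most $CY$. Together with \eqref{nonisolated} this proves (a).

For (b), apply Lemma \ref{rough} with $q=1+\lambda$ to $J=(N^{-1-b+\eta},2\pi)$, and with $q=1-\lambda$ to $J=(0,N^{-1-b-\eta})$. Both bounds are $O(N^{\lambda^2-\lambda\eta})$, which tends to zero for small $\lambda<\eta$.
\end{proof}

\subsection{Proof of Proposition \ref{cox}}

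By \eqref{nonisolated}, it suffices to prove the proposition for the process $\Xi_N$ formed by the isolated gaps alone. The key point is that its points do not cluster, although the expected number of close pairs may diverge.

Fix $Y>0$, $\ell\ge1$ and a compact set $\Omega\subset\Omega_\ell$. For a property $B$ of a tuple and of the configuration, let $\mathsf N(B)$ be the expected number of tuples in $\mathcal T_\ell(Y,\dots,Y)$ which have $x\in\Omega$ and satisfy $B$. Let $B_\rho$ be the property that some isolated gap outside the tuple, with mark at most $Y$, has its initial endpoint within distance $\rho$ of one of the $x_i$.

\begin{lem}\label{cluster}
There are $C,c'>0$ such that $\limsup_N\mathsf N(B_\rho)\le C\rho^{c'}$ for all small $\rho$.
\end{lem}

\begin{proof}
It is enough to treat gaps near $x_1$. Choose $0<\eta\le1/2$ with $\gamma\eta/\beta\le(1-\tau)/4$. We use the scales $r=2^m/N$ with $m\ge1$ and $r\le2\rho$. Put $w=(1-r)x_1$, and let $L_r$ be the property
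\[
|\Psi_N(w)|<r^{(\gamma+\eta)/\beta}.
\]
It says that the valley around $x_1$ is unusually deep at scale $r$.

\emph{Deep valleys are rare.} For a tuple as above, $|\Psi_N(w)|$ is comparable to $r^2|\Psi_{N-2\ell}(w)|$. Hence
\[
\mathbf 1_{L_r}\le C\,r^{\eta(\gamma+\eta)/\beta-2\eta}\,|\Psi_{N-2\ell}(w)|^{-\eta}.
\]
Apply Lemma \ref{palm}(a) and Proposition \ref{bound} with the extra charge $(w,-\eta)$. This charge multiplies $K_N$ by at most $Cr^{\eta s/\beta-\eta^2/(2\beta)}$. Since $s/\beta=2-\gamma/\beta$, we obtain
\begin{align}\label{deep}
\mathsf N(L_r)\le Cr^{\eta^2/(2\beta)}.
\end{align}

\emph{Outside deep valleys, close gaps are rare.} Let $m\ge2$. We count the $(\ell+1)$-tuples for which $r/2<|x_{\ell+1}-x_1|\le r$ and $L_r$ fails. For these, $|\Psi_N(w)|\le Cr^4|\Psi_{N-2\ell-2}(w)|$. Hence
\[
\mathbf 1_{L_r^c}\le C\,r^{4\gamma-\gamma(\gamma+\eta)/\beta}\,|\Psi_{N-2\ell-2}(w)|^{\gamma}.
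\]
Apply Lemma \ref{palm}(a) and Proposition \ref{bound}, with charges $s$ at $x_1,\dots,x_{\ell+1}$ and $\gamma$ at $w$. These are admissible, because $s>-1/4$ and at most two of the $x_i$ are close to each other.

The integration over $x_{\ell+1}$ contributes a factor $r$. The definition of $Q_{\ell+1}$ contributes $r^{4\beta-4\gamma}$. After cancelling the power of $N$, the bound $K_N$ contributes $r^{-s^2/\beta-2\gamma s/\beta-\gamma^2/(2\beta)}$. The total exponent of $r$ is
\[
1+4\beta-4\gamma-\frac{s^2}\beta-\frac{2\gamma s}\beta-\frac{\gamma^2}{2\beta}+4\gamma-\frac{\gamma(\gamma+\eta)}\beta=1-\tau-\frac{\gamma\eta}\beta\ge\frac34(1-\tau).
\]

For $m=1$ we count in the same way all tuples with $|x_{\ell+1}-x_1|\le r=2/N$. By isolation this distance is at least $N^{-1-c}$. Also $4\beta-4\gamma\ge4\beta-4\sqrt{2\beta}\ge-2$. So the previous estimate loses at most a factor $CN^{2c}$, and $2c\le(1-\tau)/5$.

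At every scale, the expected count is thus at most $Cr^{(1-\tau)/2}$. Add \eqref{deep} and sum over the scales.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cox}]
Let $\varphi_1,\dots,\varphi_\ell\ge0$ be continuous with disjoint supports, and set
\[
U_N=\prod_{i=1}^\ell\Xi_N\big(\varphi_i\otimes\mathbf 1_{[0,Y_i]}\big).
\]

\emph{Step 1: mixed moments.} Let $F\ge0$ be a bounded Lipschitz function of finitely many power sums. For a tuple of isolated gaps, the power sums of the whole configuration are $p_n(z)+2\pi_n(x)+O(1/N)$. So we may apply Lemma \ref{palm}(b) and then Proposition \ref{background}. The exponents combine as
\[
4\beta-4\gamma-\frac{s^2}\beta=-\frac{\gamma^2}\beta,\qquad 2-\frac s\beta=\frac\gamma\beta .
\]
Comparing the result with \eqref{CM} gives
\begin{align}\label{mixed}
\lim_{N\to\infty}\E_N\big[F(p)\,U_N\big]=Y_1\cdots Y_\ell\;\E\Big[F(\mathbf p)\prod_i\mu_\gamma(\varphi_i)\Big].
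\end{align}

\emph{Step 2: uniform integrability.} Let $Y=\max_iY_i$, let $\Omega$ be the product of the supports, and put $M_N=\Xi_N(\T\times[0,Y])$. Consider the $(\ell+1)$-tuples whose last point is at distance at least $\rho$ from the others. By Lemma \ref{palm}(a) and Proposition \ref{bound}, their expected number is at most a constant $C_\rho$. Hence, for $L>\ell$,
\[
\E_N\big[U_N\mathbf 1\{M_N>L\}\big]\le C\,\mathsf N(M_N>L)\le C\,\mathsf N(B_\rho)+\frac{CC_\rho}{L-\ell}.
\]
Let $N\to\infty$, then $L\to\infty$, then $\rho\to0$, and use Lemma \ref{cluster}. Since $U_N\le CM_N^\ell$, the sequence $U_N$ is uniformly integrable.

\emph{Step 3: identification of the limit.} By Proposition \ref{first}(a) and the convergence of the power sums, the pair $(\Xi_N,(p_n))$ is tight. Let $(\Xi,\mathbf p)$ be a subsequential limit.

By \eqref{mixed} with $\ell=1$ and Fatou's lemma, $\Xi$ almost surely has no point with a prescribed mark. By Lemma \ref{cluster} with $\ell=1$ and $\Omega=\T$, almost surely no two points of $\Xi$, counted with multiplicity, have the same position on $\T$.

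Steps 1 and 2 now give
\[
\E\Big[\prod_i\Xi\big(\varphi_i\otimes\mathbf 1_{[0,Y_i]}\big)\,\Big|\,\mathbf p\Big]=\prod_iY_i\,\mu_\gamma(\varphi_i)\qquad\text{almost surely}.
\]
Use this for a countable determining family of test functions. It shows that, given $\mathbf p$, the $\ell$-th factorial moment measure of $\Xi$ agrees with $(\mu_\gamma\otimes dy)^{\otimes\ell}$ on tuples with distinct positions. Neither measure charges the remaining tuples, the second because $\mu_\gamma$ has no atoms. So they agree everywhere, for all $\ell$.

For compactly supported $0\le f\le1$, expanding the product gives the absolutely convergent series
\[
\E\Big[\prod_{\xi\in\Xi}(1-f(\xi))\,\Big|\,\mathbf p\Big]=\sum_{\ell\ge0}\frac{(-1)^\ell}{\ell!}\Big(\int f\,d\mu_\gamma\,dy\Big)^\ell=\exp\Big(-\int f\,d\mu_\gamma\,dy\Big).
\]
This is the generating functional of the Poisson process, so the limit is unique.
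\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{moments}}

By Proposition \ref{cox} and \eqref{FB}, for every $0\le\gamma<\sqrt{2\beta}$,
\begin{align}\label{minmark}
\min_jy_j\overset{\mathrm d}{\longrightarrow}\frac{\mathsf e_1}{\mu_\gamma(\T)}\overset{\mathrm d}{=}\Gamma(1-\tau)\,\mathsf e_1\mathsf e_2^\tau .
\end{align}

\begin{proof}[Proof of Theorem \ref{main}]
For $\gamma=(\beta+1)/2$ we have $y_j=(m_j/\delta_N)^\gamma$, so \eqref{minmark} is part (i).

In case (ii) we have $\sqrt{2\beta}\le(\beta+1)/2$. Fix $0<\gamma<\sqrt{2\beta}$, so that $\omega=\beta+1-2\gamma>0$. Then \eqref{mark} can be written as
\begin{align}\label{rewrite}
A(4m_j)^\gamma=y_j\,N^{-1-\tau}\,(Ng_j)^{-\omega}.
\end{align}

By \cite{CMN}, $\sup_\T|\Im\log\Psi_N|$ is $O(\log N)$ in probability. On each gap, $\Im\log\Psi_N$ is linear in the angle, with slope of modulus $N/2$. So $\max_jNg_j$ is $O(\log N)$ in probability. By \eqref{minmark} and \eqref{rewrite}, for every $\eta>0$,
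\[
\min_jm_j\ge N^{-(1+\tau)/\gamma-\eta}
\]
with probability tending to one.

Conversely, by \eqref{minmark} and Proposition \ref{first}(b), the gap with the smallest mark has $Ng_j\ge N^{-b-\eta}$ with probability tending to one. Using \eqref{rewrite} for this gap, we get, for every $\eta>0$,
\[
\min_jm_j\le N^{-(1+\tau-b\omega)/\gamma+\eta}
\]
with probability tending to one. Now let $\gamma\uparrow\sqrt{2\beta}$. Then $b\to0$ and $(1+\tau)/\gamma\to\sqrt{2/\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
We have $\delta_N^a\mathcal Z_N(a)=\sum_jy_j^{-1/\nu}$, with $1/\nu>1$. Take $\eta<1/\nu-1$ in Proposition \ref{first}(a). The terms with $y_j>Y\ge1$ then have total expectation at most $CY^{1+\eta-1/\nu}$, uniformly in large $N$. By Proposition \ref{cox}, the sum therefore converges in law to $\sum_{(x,y)\in\Xi}y^{-1/\nu}$.

Given $\mathbf p$, this limit has Laplace transform $\exp(-\mu_\gamma(\T)\Gamma(1-\nu)t^\nu)$. Together with \eqref{FB}, this proves the first claim.

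Let $k<k'<\nu$. Since $k'<1$,
\[
\Big(\sum_jy_j^{-1/\nu}\Big)^{k'}\le\sum_{y_j\le1}y_j^{-k'/\nu}+1+\sum_{y_j>1}y_j^{-1/\nu}.
\]
The right hand side has bounded expectation, by Proposition \ref{first}(a) with $\eta$ small. So the $k$-th moments converge. The limit is evaluated using
\[
\E\,\mathsf e_2^{-t}=\Gamma(1-t),\qquad \E\,\mathsf S_\nu^k=\frac{\Gamma(1-k/\nu)}{\Gamma(1-k)}.
\]

Finally, fix $N\ge2$. We have $m_j\le2^Ng_j^2$. By \eqref{ensemble}, the probability that some gap is shorter than $\varepsilon$ is at least a positive constant times $\varepsilon^{\beta+1}$, for small $\varepsilon$. So the moment is infinite if $2ak\ge\beta+1$, that is, if $k\ge\nu$.
\end{proof}

\end{document}
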